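\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\EE{{\mathcal E}}\def\DD{{\mathcal D}}\def\KK{{\mathcal K}}
\def\UU{{\mathcal U}}\def\CC{{\mathcal C}}\def\En{{\mathit{En}}}
\def\la{\langle}\def\ra{\rangle}
\def\Eq#1{Eq.(\ref{#1})}
\def\0{\medskip\noindent}
\begin{document}

\centerline{\Large\bf Navier-Stokes equation: laminar states, inertial}
\vskip1mm
\centerline{\Large\bf thermostats and ensembles equivalence}
\vskip2mm
\centerline{Claude. Autonomous unpublished manuscript}

\0{\bf Abstract}: {\it Reversible versions of the NS equation are studied in
$2$ and $3$ dimensions, with a fixed large scale force and a UV cut-off $N$.
Gallavotti's conjecture that the constant enstrophy equation is equivalent to
NS is proved, for every $N$, in the whole range of energy stability of
Kolmogorov and Beltrami flows, and for every force at small Reynolds number.
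For arbitrary Reynolds number the reversible viscosity is given an inertia. If
the inertia diverges with $N$, all limits of the stationary states are proved
to be mixtures of NS stationary states with the prescribed dissipation. On
hyperbolic attractors the states selected at large inertia are the SRB
distributions.}

\bigskip
Consider an incompressible fluid on the torus $[0,2\pi]^d$, $d=2,3$, with real
velocity field $u(x)=\sum_{k\ne0}u_ke^{ik\cdot x}$, $k\cdot u_k=0$. Let $M_N$
be the space of such fields with $u_k=0$ for $\max_j|k_j|>N$, and let $P_N$ be
the orthogonal projection on it. Put
\[
\la u,v\ra=\sum_k\overline u_k\cdot v_k,\quad (Au)_k=k^2u_k,\quad
\|u\|_s^2=\la u,A^su\ra,\quad b(u,v,w)=\la(u\cdot\partial)v,w\ra ,
\]
so that $b(u,v,w)=-b(u,w,v)$. The NS equation with ultraviolet (UV) cut-off
$N$ and Reynolds number $R=1/\nu$ is
\begin{equation}\label{ns}
\dot u=X_\nu(u)\equiv Q(u)-\nu Au+f,\qquad Q(u)=-P_N(u\cdot\partial)u .
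\end{equation}
The force is fixed once and for all, with $f\in M_{k_f}$ and $\|f\|_0=1$, and
$N\ge k_f$. Energy, enstrophy and injected power are $\EE=\|u\|_0^2$,
$\DD=\|u\|_1^2$ and $W=\la f,u\ra$. One has $\la Q(u),u\ra=0$ and, if $d=2$,
also $\la Q(u),Au\ra=0$.

A {\it local} observable is a $C^1$ function of finitely many $u_k$, the same
for all $N$. A {\it stationary state} reached from an initial datum is any
weak limit point, as $t\to\infty$, of the time averages along its motion.
Those of \Eq{ns} are denoted $\mu^{i,N}_R$.

In \cite{Ga19}, following \cite{SJ93,Ga97}, Gallavotti replaces $\nu$ by
\begin{equation}\label{gauss}
\alpha(u)=\frac{\la Au,Q(u)+f\ra}{\|u\|_2^2}.
\end{equation}
The new equation is reversible under $u\to-u$ and keeps $\DD$ at its initial
value $\En$. He conjectures that its stationary states $\mu^{r,N}_{\En}$,
under the condition $\En=\mu^{i,N}_R(\DD)$, satisfy
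\begin{equation}\label{conj}
\lim_{N\to\infty}\mu^{r,N}_{\En}(O)=\lim_{N\to\infty}\mu^{i,N}_R(O),\qquad
\lim_{N\to\infty}R\,\mu^{r,N}_{\En}(\alpha)=1
\end{equation}
for all local $O$ and all $R$, laminar regimes included. He proposes the same
for the constant energy equation, $\alpha=W/\DD$, and expects that further
reversible equations are equivalent to NS.

These proposals and their variants have been tested in simulations,
\cite{GRS04,Sh19,JC21,Ma22}, and are reviewed in \cite{Ga22}. No proof of
\Eq{conj} appears to have been published in any range of $R$. Even when NS has
a globally attracting steady state a proof is needed: $\alpha(u)$ takes both
signs, so the usual stability estimates do not apply.

This paper first proves the conjecture, as stated, in laminar regimes. It then
treats all $R$ by means of a different reversible equation.

Call $f$ a {\it single shell} force if $Af=\lambda f$ and $Q(f)=0$ for all
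$N$. This includes every eigenfield of $A$ if $d=2$, and single waves and
eigenfields of the curl if $d=3$. Then $f/(\nu\lambda)$ is a steady flow, and
its classical energy stability threshold $R_E$, \cite{Se59}, is given by
\begin{equation}\label{RE}
R_E^{-2}=\sup_v\frac{-b(v,f,v)}{\lambda\|v\|_1^2},
\end{equation}
the supremum being over all smooth velocity fields.\footnote{For
$f=\sqrt2\,e\cos(k_0\cdot x)$, with $e$ a unit vector orthogonal to $k_0$, one
has $|b(v,f,v)|\le|k_0|\,\|v\|_0^2/\sqrt2$. Hence $R_E^2\ge\sqrt2\,|k_0|$.}

\0{\bf Theorem 1}: {\it In each case below a steady solution $u_*$ attracts all
motions of \Eq{ns}. Consider the reversible equation with multiplier
\Eq{gauss} on the surface $\DD=\En=\DD(u_*)$.

(a) If $f$ is a single shell force and $R<R_E$, every motion other than the
fixed point $-u_*$ tends to $u_*$, at an exponential rate independent of $N$.

(b) The same holds for any $f$ if $R^2\|f\|_1\le\varepsilon_0$, an absolute
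constant. In this range it also holds for the constant energy equation on the
surface $\EE=\EE(u_*)$.

(c) If $d=2$ and $Af=f$, then for every $R$ all motions starting in the
neighborhood $\{W>0,\ \DD-\EE<(4R)^{-2}\}$ of $u_*$ tend to $u_*$.

In all cases $\alpha(u_*)=\nu$ and $u_*$ has a limit as $N\to\infty$, so that
\Eq{conj} holds for these data.}

\medskip
In these states the enstrophy does not fluctuate, and an elementary remark
explains why that matters. Let $d=2$, assume \Eq{conj} and call $\mu$ the
common limit. The enstrophy balance gives $\mu^{i,N}_R(\|u\|_2^2)\le R^2$,
hence $\En\to\mu(\DD)$. The partial sums of $\DD$ are local, and in the
reversible states they never exceed $\En$. So $\DD\le\mu(\DD)$ almost
everywhere for $\mu$, which means that $\DD$ is constant. Unlike the energy of
a gas, the enstrophy is not extensive in the cut-off, and the UV modes cannot
act as a reservoir.

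This suggests keeping the condition on the {\it average} enstrophy and putting
the extensivity in the thermostat. Let the viscosity be a dynamical variable
with a mass $m$:
\begin{equation}\label{nh}
\dot u=Q(u)-\alpha Au+f,\qquad m\,\dot\alpha=\DD(u)-g(\alpha).
\end{equation}
Here $g$ is any smooth, even, bounded function, nondecreasing on $[0,\infty)$,
with $g(0)=0$ and $\overline g=\sup g>0$. The main example is $g(\alpha)=\En$
for $|\alpha|\ge\nu_0$, with $\nu_0>0$ as small as desired. Where $g=\En$,
setting $m=0$ gives back the constraint $\DD=\En$ that defines \Eq{gauss}. The
equations are reversible under $(u,\alpha)\to(-u,-\alpha)$, and the value of
the viscosity is left to the dynamics.

\Eq{nh} is a thermostat of Nos\'e--Hoover type, \cite{NH}. Such feedback has
been used to control the spectrum in simulations of 2D fluids, \cite{FLM15}.
The customary mass, proportional to the number of degrees of freedom, is
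$m\propto N^d$.

As in Ruelle's comparison of particle thermostats, \cite{Ru00}, equivalence is
first established by showing that limit states of one dynamics are stationary
for the other. Let $H$ be the $\|\cdot\|_0$-closure of $\cup_NM_N$. For $O$
local, the derivative
\[
X_\nu O=b(u,\nabla O,u)-\nu\la u,A\nabla O\ra+\la f,\nabla O\ra
\]
has the same expression for all large $N$, and is bounded and continuous on
the balls of $H$. An {\it NS state} with viscosity $\nu$ is a probability
$\mu$ on $H$, with bounded support and $\mu(\DD)<\infty$, such that
\begin{equation}\label{sss}
\mu(X_\nu O)=0,\qquad\mu\big(\chi(\EE)(\nu\DD-W)\big)\le0
\end{equation}
for all local $O$ and all continuous $\chi\ge0$. These are the stationary
statistical solutions of Foias and Prodi. If $d=2$ they are exactly the
invariant distributions of the NS evolution without cut-off,
\cite[Ch.IV]{FMRT}.

\0{\bf Theorem 2}: {\it Let $d=2,3$. There are $0<\nu_-<\nu_+$ and $m_0$,
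depending only on $f$ and $g$, with the following properties.

(a) For all $N$ and $m\ge m_0$ the solutions of \Eq{nh} exist for all times.
For Lebesgue almost all data in $M_N\times\mathbb R$ they approach
$\KK=\{\EE\le\nu_-^{-2},\ \nu_-\le\alpha\le\nu_+\}$ as $t\to\infty$.

(b) Let $m=m_N\to\infty$, at any rate, and let $\mu^N$ be invariant
distributions supported in $\KK$, for instance stationary states reached from
the data in (a). Every subsequence has a further subsequence along which
\begin{equation}\label{mix}
\mu^N\big(\phi(\alpha)O\big)\to\int_{\nu_-}^{\nu_+}p(d\nu)\,\phi(\nu)\,\mu_\nu(O)
\end{equation}
for all local $O$ and continuous $\phi$. Here $p$ is a probability and, for
$p$-almost all $\nu$, $\mu_\nu$ is an NS state with viscosity $\nu$ and
\begin{equation}\label{match}
\mu_\nu(W)=\nu g(\nu);\qquad\text{if $d=2$, also}\quad\mu_\nu(\DD)=g(\nu).
\end{equation}}

No condition is imposed on the size of the Reynolds numbers, on the kind of
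motion, or on regularity in $d=3$. Since
$\mu^{i,N}_R(W)=\nu\mu^{i,N}_R(\DD)$, the first of \Eq{match} with
$g(\nu)=\En$ is Gallavotti's matching condition, written in terms of a local
observable. Mixtures are allowed for because several NS states may satisfy it,
as at phase coexistence.

A chaotic attractor carries many invariant distributions, and \Eq{conj} is
about the physical one. To identify it, fix $N$ and $J=[\nu_1,\nu_2]$,
$0<\nu_1<\nu_2$, and assume the following. The first assumption is the Axiom A
form of the chaotic hypothesis, \cite{GC95}.

\0(H1) There is a bounded open $U\subset M_N$ with smooth boundary such that,
for each $\nu\in J$, $X_\nu$ points strictly inward on $\partial U$ and the
maximal invariant set $\Lambda_\nu\subset U$ is a transitive hyperbolic
attractor. Sinks and limit cycles are allowed. Its SRB distribution, which is
the stationary state of almost all data in $U$, is denoted $\mu^N_\nu$.

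\0(H2) All invariant distributions on $\Lambda_{\nu_1}$ have average enstrophy
$>g(\nu_1)$, and all those on $\Lambda_{\nu_2}$ have average enstrophy
$<g(\nu_2)$.

\0{\bf Theorem 3}: {\it Assume (H1), (H2). Let $\CC$ be the set of mixtures
$\int p(d\nu)\,\mu^N_\nu\otimes\delta_\nu$, with $p$ carried by the solutions
$\nu\in J$ of $\mu^N_\nu(\DD)=g(\nu)$. Given $\delta>0$, for all large $m$ and
Lebesgue almost all data in $U\times[\nu_1+\delta,\nu_2-\delta]$, every
stationary state of \Eq{nh} is within $\delta$ of $\CC$ in the
bounded-Lipschitz distance.}

\medskip
By structural stability, a hyperbolic attractor at one viscosity gives (H1) on
an interval around it. (H2) can always be met by taking $g(\nu_1)=0$ and
$g(\nu_2)$ large, with $g=\En$ on any given compact subinterval of the
interior of $J$. If $\mu^N_\nu(\DD)$ is strictly decreasing in $\nu$, the
analogue of a positive specific heat, and $g(1/R)=\mu^{i,N}_R(\DD)$, then
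$\nu=1/R$ is the only solution.

Suppose this is so for all large $N$, with $J$ fixed and $g$ allowed to depend
on $N$. Taking $\delta=1/N$ gives masses $m_N$ for which the stationary states
$\mu^N$ in Theorem 3 satisfy
\begin{equation}\label{equiv}
\mu^N(O)-\mu^{i,N}_R(O)\to0\quad\text{for all local }O,\qquad
\mu^N\big((R\alpha-1)^2\big)\to0 .
\end{equation}
This is \Eq{conj} for the inertial thermostat. The sum rule is strengthened:
the reversible viscosity itself becomes constant, not only its average.

\0{\it Proof of Theorem 1.} Let $u_*$ be a steady solution of \Eq{ns}. For an
NS motion, $v=u-u_*$ obeys
\begin{equation}\label{orr}
\tfrac12\tfrac d{dt}\|v\|_0^2=-\nu\|v\|_1^2-b(v,u_*,v).
\end{equation}
Now let $u(t)\ne0$ solve \Eq{ns} with $\nu$ replaced by {\it any} function
$\alpha(t)$, and put
\[
c=\frac{\la Au_*,u\ra}{\DD(u)},\qquad z=u_*-cu,\qquad y=u-cu_* .
\]
Since $\la z,Au\ra=0$, the multiplier drops out of $\la z,\dot u\ra$. Insert
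$f=\nu Au_*-Q(u_*)$ and use
\[
\la z,Au_*\ra=\|z\|_1^2,\qquad\la z,Q(u)\ra=b(u,u_*,u),\qquad
\la z,Q(u_*)\ra=c\,b(u_*,u_*,u).
\]
As $b(\cdot,u_*,u_*)=0$, the result is the identity
\begin{equation}\label{key}
\frac d{dt}\la u_*,u\ra-\frac c2\,\dot\EE=\nu\|z\|_1^2+b(y,u_*,y).
\end{equation}
On the surface $\DD=\En=\DD(u_*)$ one has $|c|\le1$ and
\begin{equation}\label{geo}
\|z\|_1^2=\|y\|_1^2=\En\,(1-c^2),\qquad\|u-u_*\|_1^2=2\En\,(1-c).
\end{equation}
There the right side of \Eq{key} is therefore the same quadratic form that
decides energy stability in \Eq{orr}.

(a) Here $u_*=f/(\nu\lambda)$. With $\theta=1-R^2/R_E^2>0$, \Eq{RE} gives
$\nu\|v\|_1^2+b(v,u_*,v)\ge\nu\theta\|v\|_1^2$ for all $v$. So $u_*$ attracts
all NS motions. Since $Au_*=\lambda u_*$, one has
$\la u_*,u\ra=c\,\En/\lambda$, and the left side of \Eq{key} has an
integrating factor. Define
\[
\psi=c\,\exp\Big(\frac12-\frac{\lambda\EE}{2\En}\Big),\qquad s=1-c^2,\qquad
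r=\frac{\lambda\|y\|_0^2}{\En}\in[0,\lambda s].
\]
As $\la y,u_*\ra=0$, one has $\lambda\EE/\En=c^2+r$ and
$\psi=c\,e^{(s-r)/2}$. By Eqs.(\ref{key}),(\ref{geo}),
\[
\dot\psi\ge e^{(s-r)/2}\,\nu\lambda\theta s\ge\kappa\lambda s,\qquad
\kappa=\nu\theta e^{-(\lambda-1)/2}.
\]
Moreover
\[
1-\lambda s\le(1-s)e^{-(\lambda-1)s}\le\psi^2\le(1-s)e^s\le1-\tfrac12s^2 .
\]
Thus $|\psi|\le1$, with $\psi=-1$ only at $-u_*$, and
$\dot\psi\ge\kappa(1-\psi^2)$. For any other datum $\psi\to1$ exponentially,
at a rate depending only on $\kappa$. The last inequality above then gives
$c\to1$ exponentially, and \Eq{geo} concludes.

(b) Let $C$ denote absolute constants and $B(v,w)=P_N(v\cdot\partial)w$. For
$d\le3$ the H\"older and Sobolev inequalities give
\begin{equation}\label{sob}
\begin{aligned}
&\|B(v,w)\|_0+\|B(w,v)\|_0\le C\|v\|_2\|w\|_1,&&
\|B(v,w)\|_1\le C\|v\|_2\|w\|_2,\\
&|\la Q(v),w\ra|\le C\|v\|_1^2\|w\|_1,&&\|\partial v\|_{L^\infty}\le C\|v\|_3 .
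\end{aligned}
\end{equation}
For small $\varepsilon_0$ the map $u\to RA^{-1}(f+Q(u))$ is therefore a
contraction of the ball $\|u\|_3\le2R\|f\|_1$, uniformly in $N\le\infty$. The
maps converge pointwise as $N\to\infty$, hence so do their fixed points $u_*$.
Also $\|u_*\|_3\le2\varepsilon_0\nu$, so that
$|b(v,u_*,v)|\le\frac\nu2\|v\|_0^2$ if $\varepsilon_0$ is small. By \Eq{orr},
$u_*$ attracts all NS motions.

For the constant energy equation $\|u\|_0=\|u_*\|_0$, so $\|y\|_0=\|z\|_0$.
With $\ell=\la u_*,u\ra/\EE$, \Eq{key} gives
$\EE\dot\ell\ge\frac\nu2\|z\|_0^2\ge\frac\nu2\EE(1-\ell^2)$. Hence $\ell\to1$
exponentially unless $u=-u_*$.

For the constant enstrophy equation put $\rho=\sqrt{\En}$ and
\[
\gamma=\frac{\la Au_*,Au\ra}{\|u\|_2^2},\qquad w=u_*-\gamma u .
\]
Both $\la Aw,Au\ra$ and $\la Au,\dot u\ra$ vanish, so
\begin{equation}\label{cdot}
\En\,\dot c=\la Aw,\dot u\ra=\nu\|w\|_2^2+\Delta,\qquad
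\Delta=\la Aw,Q(u)-Q(u_*)\ra .
\end{equation}
The claim is that $|\Delta|\le C\|u_*\|_3\|w\|_2^2$.

Suppose first $\|w\|_1\le\rho/2$. Then
$\big||\gamma|-1\big|\le\|w\|_1/\rho\le\frac12$. The field
$u'=u\,{\rm sign}\,\gamma$ satisfies $Q(u')=Q(u)$ and
\[
u'-u_*=\frac{(1-|\gamma|)u_*-w}{|\gamma|},\qquad
\|u'-u_*\|_2\le\frac{4\|u_*\|_2}\rho\|w\|_2,\qquad\|u'+u_*\|_1\le2\rho .
\]
By polarization and \Eq{sob},
$\|Q(u)-Q(u_*)\|_0\le C\|u_*\|_2\|w\|_2$, which gives the claim.

Suppose instead $\|w\|_1>\rho/2$, so that $\rho<2\|w\|_2$. Since
$|\gamma|\le\|u_*\|_3\,\rho/\|u\|_2^2$, \Eq{sob} gives
\[
|\la Au_*,Q(u)\ra|+|\gamma\la Au,Q(u)\ra|\le C\|u_*\|_3\,\rho^2,\qquad
|\la Aw,Q(u_*)\ra|\le C\|u_*\|_2\,\rho\,\|w\|_2,
\]
and the claim follows again.

Finally $\|w\|_2^2\ge\min_{t\in\mathbb R}\|u_*-tu\|_1^2=\En\,(1-c^2)$. For
small $\varepsilon_0$, \Eq{cdot} becomes $\dot c\ge\frac\nu2(1-c^2)$, and
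\Eq{geo} concludes.

(c) Now $u_*=Rf$ and $\En=R^2$. Write $u=u^0+q$, with $u^0$ the part on
$k^2=1$, and let $G=\DD-\EE\ge\|q\|_0^2$. For any multiplier,
\[
\dot G=-2\alpha\,(\|u\|_2^2-\DD),\qquad\|u\|_2^2-\DD\ge2G .
\]
For NS this gives $q\to0$ and then, as $Q(u^0)=0$, $u\to u_*$. This is
Marchioro's argument, \cite{Ma86}.

For the reversible equation $\alpha=W/\|u\|_2^2$, so $G$ cannot increase while
$W\ge0$. Since $b(u^0,f,u^0)=0$ and $\|\partial f\|_{L^\infty}\le2$, at the
points with $W=0$ and $G<(4R)^{-2}$ one has
\[
\dot W=1+b(q,f,u)+b(u^0,f,q)\ge1-4R\sqrt G>0 .
\]
So the set in (c) is forward invariant. Let $\Omega$ be the $\omega$-limit set
of one of its points. On $\Omega$ the function $G$ is constant. Also $W>0$ on
$\Omega$, because a zero of $W$ would be preceded by negative values. Hence
$q=0$ on $\Omega$, and there $\dot W=1-W^2/R^2$. The only solution with
$0<W\le R$ for all $t\in\mathbb R$ is $W=R$. Thus $\Omega=\{u_*\}$.
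\hfill$\square$

\0{\it Proof of Theorem 2.} (a) The function $V=\frac12(\EE+m\alpha^2)$
satisfies
\begin{equation}\label{V}
\dot V=W-\alpha g(\alpha).
\end{equation}
Hence $\sqrt V$ grows at most linearly in $|t|$, and solutions are global.

The main point is to keep $\alpha$ away from $0$ uniformly in $N$. If
$|\alpha|\le1$,
\[
\dot W=1+b(u,f,u)-\alpha\la Af,u\ra\ge\tfrac12-
\big(\|\partial f\|_{L^\infty}+\tfrac12\|f\|_1^2\big)\DD .
\]
Using $1\ge(1+W^2)^{-1}\ge1-W^2$ and $W^2\le\DD$, it follows that
\[
\tfrac d{dt}\arctan W\ge\tfrac12-C_f\DD,\qquad
C_f=\|\partial f\|_{L^\infty}+\tfrac12\|f\|_1^2+\tfrac12 .
\]
Choose $\nu_-\in(0,\frac12]$ with $g(2\nu_-)\le1/(4C_f)$, and let
$m_0=\max\{1,\pi/(C_f\nu_-)\}$. The variable
\[
Y=\alpha+\frac{\arctan W}{mC_f}
\]
satisfies $|Y-\alpha|<\nu_-/2$. Whenever $|Y|\le\frac32\nu_-$ one has
$|\alpha|\le2\nu_-$, and the terms in $\DD$ cancel:
\[
m\dot Y\ge\frac1{2C_f}-g(\alpha)\ge\frac1{4C_f}.
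\]
The strip $|Y|\le\frac32\nu_-$ is thus crossed in finite time and only
upwards. So either $\alpha>\nu_-$ for all large $t$, or $\alpha<-\nu_-$ for
all $t\ge0$.

The data of the second kind have zero volume. Indeed $Q$ has zero divergence
on $M_N$, and $g'\le0$ on the negative axis. Along their motions the
divergence of \Eq{nh} is then
\[
-\alpha\,{\rm Tr}A-g'(\alpha)/m\ge\nu_-\,{\rm Tr}A>0 .
\]
A bounded set of such data with positive volume would expand exponentially.
By \Eq{V}, however, its image stays in a ball of radius $O(1+t)$.

For data of the first kind, eventually
$\frac12\dot\EE\le\sqrt\EE-\nu_-\EE$, so $\limsup\EE\le\nu_-^{-2}$. In
particular, for large $t$, $\EE\le4\nu_-^{-2}$ and $W\le2/\nu_-$. Choose
$\nu'\ge\nu_-$ with $\nu'g(\nu')\ge3/\nu_-$. If $2V\ge4\nu_-^{-2}+m\nu'^2$ at
such a time, then $\alpha\ge\nu'$, and $\dot V\le-1/\nu_-$ by \Eq{V}. Hence
eventually $\alpha^2\le\nu'^2+4\nu_-^{-2}\equiv\nu_+^2$.

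(b) Let $\phi\in C^1$. Invariance, applied to a primitive of $\phi$, gives
\begin{equation}\label{I}
\mu^N\big(\phi(\alpha)(\DD-g(\alpha))\big)=0 .
\end{equation}
In particular $\mu^N(\DD)\le\overline g$ and
$\mu^N(|\dot\alpha|)\le2\overline g/m$. Invariance applied to
$\phi(\alpha)O(u)$, for any $O\in C^1(M_N)$, then gives the estimate, uniform
in $N$,
\begin{equation}\label{II}
\big|\mu^N\big(\phi(\alpha)X_\alpha O\big)\big|
=\big|\mu^N\big(\phi'(\alpha)\dot\alpha\,O\big)\big|
\le\frac{2\overline g}m\,\sup_\KK|\phi'O| .
\end{equation}
The sets $\{\DD\le{\rm const}\}$ are compact in $H$. Hence the $\mu^N$ are
tight on $\{u\in H:\EE\le\nu_-^{-2}\}\times[\nu_-,\nu_+]$. Let $\mu$ be a weak
limit along a subsequence, and disintegrate it as
$\mu=\int p(d\nu)\,\mu_\nu\otimes\delta_\nu$. This gives \Eq{mix}. By lower
semicontinuity, $\mu(\DD)\le\overline g$.

For $O$ local, $X_\alpha O$ is bounded and continuous, so \Eq{II} gives
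$\mu(\phi X_\alpha O)=0$. Next take for $O$ a primitive of $\chi/2$ evaluated
at $\EE$. Then \Eq{II} gives
\begin{equation}\label{III}
\mu^N\big(\phi(\alpha)\chi(\EE)(\alpha\DD-W)\big)\to0 .
\end{equation}
If $\phi,\chi\ge0$, lower semicontinuity of $\DD$ gives
$\mu(\phi\chi(\alpha\DD-W))\le0$. Since $\phi$ is arbitrary, and countable
dense families of $O$ and $\chi$ suffice, \Eq{sss} holds for $p$-almost all
$\nu$.

Now take $\chi=1$ in \Eq{III} and use \Eq{I} with $\alpha\phi(\alpha)$ in
place of $\phi(\alpha)$. This gives $\mu(\phi\,(W-\alpha g))=0$, which is the
first of \Eq{match}.

If $d=2$, then $\frac12\dot\DD\le\|u\|_2-\nu_-\|u\|_2^2$ on $\KK$. Hence
$\mu^N(\|u\|_2^2)\le\nu_-^{-2}$, and
$\mu^N(\DD-\DD\circ P_K)\le(K\nu_-)^{-2}$ for every $K$. So \Eq{I} passes to
the limit and gives the second of \Eq{match}. \hfill$\square$

\0{\it Proof of Theorem 3.} The setting is that of averaging with hyperbolic
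fast motion, \cite{Ki09}. Here $t\to\infty$ is taken before $m\to\infty$, and
the states will be identified through their entropy $h$, always computed for
time one maps. Three known results are used.\footnote{To apply (A) and (B),
modify the vector field outside a large ball and compactify the phase space.}

(A) Let a $C^1$ diffeomorphism $\Phi$ of a compact manifold have a dominated
splitting $E\oplus F$ on a compact invariant set $K$, with $F$ the dominating
bundle. For Lebesgue almost every point whose $\omega$-limit set lies in $K$,
every limit point $\sigma$ of the time averages satisfies
$h(\sigma)\ge\sigma(\log|\det D\Phi|_F|)$, \cite[Theorem F]{CYZ20}; see also
\cite{CCE15}.

(B) For a $C^\infty$ diffeomorphism of a compact manifold, $h$ is upper
semicontinuous on the invariant distributions, \cite{Ne89}.

(C) On a transitive hyperbolic attractor of a smooth flow, let $\varphi^u$ be
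the logarithm of the unstable Jacobian of the time one map. Every invariant
distribution satisfies $h(\sigma)\le\sigma(\varphi^u)$, with equality only for
the SRB distribution, \cite{BR75}.

The first step is to confine $\alpha$ to $J$. Let $S^\nu_t$ be the NS flow.
By (H2) there are $T,\eta>0$ such that, for all $u\in\overline U$, the average
of $\DD(S_t^{\nu_j}u)$ over $[0,T]$ is $\ge g(\nu_1)+2\eta$ if $j=1$ and
$\le g(\nu_2)-2\eta$ if $j=2$. Otherwise a limit of such time averages would
be an invariant distribution violating (H2). Define
\[
\chi_j(u)=\int_0^T\Big(1-\frac tT\Big)\DD(S^{\nu_j}_tu)\,dt+{\rm const},
\]
with the constants chosen so that $\chi_1\le0\le\chi_2$ on $\overline U$. An
integration by parts shows that $\DD+X_{\nu_j}\chi_j$ equals the above
average. Along \Eq{nh},
\[
\tfrac d{dt}(m\alpha+\chi_j)=\DD-g(\alpha)+X_\alpha\chi_j .
\]
For $\alpha$ close to $\nu_j$ this is $\ge\eta$ if $j=1$ and $\le-\eta$ if
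$j=2$. So for large $m$ the set
\[
\UU_m=\{u\in\overline U,\ \ \nu_1-\chi_1(u)/m\le\alpha\le\nu_2-\chi_2(u)/m\}
\subset\overline U\times J
\]
is forward invariant and contains the data of the theorem. Let $K_m$ be its
maximal invariant set and $\Phi_m$ the time one map. As $m\to\infty$,
$\Phi_m$ converges smoothly to $\Phi_\infty(u,\nu)=(S_1^\nu u,\nu)$. The sets
$K_m$ accumulate only on
$K_\infty=\{(u,\nu):\nu\in J,\ u\in\Lambda_\nu\}$.

The second step is to find a dominated splitting. Hyperbolicity is an open
condition, so it is uniform over the compact interval $J$. On $K_\infty$ the
bundle $E=E^s\times\{0\}$ is invariant and exponentially contracted. On the
quotient by $E$, $D\Phi_\infty$ is block triangular. Its diagonal blocks are
$1$ and the restriction of $DS_1^\nu$ to the sum of the unstable and flow
directions. Both blocks have bounded backward iterates, so the backward
iterates on the quotient grow at most linearly.

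The graph transform therefore converges to a continuous invariant complement
$F$ of $E$, and $F$ dominates $E$. By the triangular form,
$\varphi_\infty=\log|\det D\Phi_\infty|_F|$ differs from $\varphi^u$ by a
continuous coboundary. Dominated splittings persist and vary continuously with
the map and the point, \cite[App.B]{BDV05}. So for large $m$ there is one on
$K_m$, and the corresponding functions $\varphi_m$ satisfy
$\varphi_m(x_m)\to\varphi_\infty(x)$ whenever $K_m\ni x_m\to x$.

By (A), for almost all data in $\UU_m$ every stationary state $\sigma_m$
satisfies\footnote{A limit of continuous time averages is the mean, over
$t\in[0,1]$, of the images under the flow of a limit of discrete time
averages. These images all have the same entropy and the same average of
$\varphi_m$, and entropy is affine under integrals of invariant
distributions.}
\begin{equation}\label{ent}
h(\sigma_m)\ge\sigma_m(\varphi_m).
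\end{equation}
If the theorem were false, there would be a sequence $m\to\infty$ and states
obeying \Eq{ent} which converge to some $\sigma\notin\CC$. This $\sigma$ is
carried by $K_\infty$ and is invariant under the flow with frozen viscosity.

Regard $1/m$ as one more coordinate, constant in time. Then all the $\Phi_m$
and $\Phi_\infty$ are restrictions of a single $C^\infty$ diffeomorphism, and
(B) gives
\[
h(\sigma)\ge\limsup h(\sigma_m)\ge\sigma(\varphi_\infty)=\sigma(\varphi^u).
\]
Writing $\sigma=\int p(d\nu)\,\sigma_\nu\otimes\delta_\nu$, this reads
\[
\int p(d\nu)\,\big(h(\sigma_\nu)-\sigma_\nu(\varphi^u)\big)\ge0 .
\]
By (C), $\sigma_\nu=\mu^N_\nu$ for $p$-almost all $\nu$. Finally \Eq{I} holds
for each $\sigma_m$, and at fixed $N$ it passes to the limit. It gives
$\mu^N_\nu(\DD)=g(\nu)$ for $p$-almost all $\nu$. Thus $\sigma\in\CC$, a
contradiction. \hfill$\square$

\medskip
The last argument also shows that $h(\sigma_m)\to h(\sigma)$. So equivalence
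extends to at least one nonlocal quantity, the Kolmogorov--Sinai entropy. This
is in line with the near coincidence of local Lyapunov spectra reported in
\cite{Ga19}.

Reversibility alone would be easy to obtain: the equation
$\dot\alpha=\nu^2-\alpha^2$ is reversible and drives positive $\alpha$ to a
value put in by hand. The content of Theorems 2 and 3 is that the viscosity
and the statistics can be selected by the enstrophy, as the conjecture
requires. The force stays on large scales, and the friction keeps its
Laplacian form.

The limits of these results should be kept in mind. Theorem 1 concerns the
original equations but only steady states, so it does not explain the
simulations in \cite{Ga19}, made at $R=2048$. Theorems 2 and 3 concern an
equation with one more variable, in which the enstrophy is fixed only on
average. Theorem 2 is unconditional and uniform in $N$, but does not say which
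NS states occur. Theorem 3 does, but it assumes hyperbolicity, and the mass it
needs may depend on $N$. Whether $m\propto N^d$ is enough for \Eq{equiv} is
left open.

\end{document}
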